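\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hypo}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{\partial}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\op{{\rm op}}
\def\Id{{\rm Id}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\MM{{\mathcal M}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Transitions from hyperbolicity to ellipticity:\\ non-existence and instability in every Gevrey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
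We study first-order quasi-linear systems which are hyperbolic at the initial time and acquire non-real characteristic roots immediately afterwards. For analytic coefficients, B.~Morisse proved that the flow is not H\"older continuous from $G^\sigma$ to $L^2$, with $\sigma<1/3$ for smooth transitions and $\sigma<2/13$ for degenerate Airy transitions. We reach the whole range $\sigma<1$ and include the generic Airy transition. When the structure of the symbol is prescribed in all directions, which is no restriction in one space dimension, we need only $C^\infty$ coefficients and we prove more than instability: generic $G^\sigma$ data at the transition generate no local $C^1$ solution. In the Airy case, non-existence of $C^{1,\alpha}$ solutions holds even for quasi-analytic data. We also bound the lifespan of oscillating solutions, with the sharp constant.
\end{abstract}

\setcounter{tocdepth}{2}
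\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem
\be\label{Cauchy}
\d_tu=\sum_{j=1}^dA_j(t,x,u)\d_{x_j}u+f(t,x,u),\qquad u(0,x)=h(x),
\ee
where $t\ge0$, $x\in\R^d$ and $u\in\R^N$. The matrices $A_j$ and the source $f$ are real and $C^\infty$ near the origin. We suppose that the principal symbol at $u=0$ has real spectrum for $t=0$, and that two eigenvalues leave the real axis as soon as $t>0$.

If the coefficients and the datum are analytic, the Cauchy--Kovalevskaya theorem provides a solution. The question is whether a weaker regularity can be enough, in particular the Gevrey regularity $G^\sigma$ with $0<\sigma<1$. (In our convention $\sigma=1$ is the analytic class.) We show that it cannot. Theorems \ref{th.airy} and \ref{th.smooth} assert non-existence of solutions, Theorem \ref{th.time} gives the time of breakdown, and Theorem \ref{th.analytic} provides unstable solutions when the coefficients are analytic.

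\subsection{Background}

\subsubsection{Instability in Sobolev spaces}

M\'etivier \cite{Met} proved that an initial defect of hyperbolicity in an analytic quasi-linear system prevents H\"older continuity of the flow in Sobolev spaces. Lerner, Morimoto and Xu \cite{LMX} began the study of transitions, for scalar equations. For systems with smooth coefficients, Lerner, Nguyen and Texier \cite{LNT} identified the two transitions considered here. In the \emph{smooth} one, the imaginary parts of the eigenvalues grow like $t$. In the \emph{stiff} one, or \emph{Airy case}, they grow like $(t-t_\star(x,\xi))_+^{1/2}$. In both cases \cite{LNT} excludes a flow which is H\"older continuous, with exponent larger than $1/2$, from a Sobolev space to $W^{1,\infty}$.

\subsubsection{Morisse's theorems in Gevrey spaces}

After treating the elliptic case \cite{Mo1}, Morisse \cite{Mo2} constructed solutions which violate every H\"older estimate from $G^\sigma$ to $L^2$. He assumes analytic coefficients and a source quadratic in $u$. His range is $\sigma<1/3$ in the smooth case, where he expects the limit $1/2$, and $\sigma<2/13$ in the Airy case, under the condition $t_\star(x,\xi_0)=O(|x|^4)$. The generic situation $t_\star\simeq|x|^2$ is left out. The model problem studied in \cite{Mo3} is a step towards it.

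\subsubsection{Non-existence of solutions}

M\'etivier \cite{Met} also proved non-existence theorems for initially elliptic problems. Ndoumajoud and Texier \cite{NT1,NT2} extended them to smooth transitions. In \cite{NT2} the datum has an arbitrarily high Sobolev regularity, and the hypotheses bear on all directions $\xi$, as in Assumption \ref{hyp.all} below. These papers cover neither Gevrey data nor the Airy case.

\subsection{Overview of the paper}

Let $\eta=1$ in the smooth case and $\eta=1/2$ in the Airy case. A wave of frequency $\l$ should be amplified by $\exp(\g_0\l t^{1+\eta}/(1+\eta))$, for some $\g_0>0$. With $C^\infty$ coefficients, asymptotic expansions are only accurate modulo powers of $\l$, which is too little to record the growth of Gevrey data.

We therefore use approximate solutions only in the initial layer $t\simeq\l^{-1/(1+\eta)}$. Section \ref{sec.carleman} proves a Carleman estimate whose weight grows almost as fast as the expected amplification. It shows that a solution which is not very large at time $T$ grows more slowly than expected already in the layer. In Section \ref{sec.non} this is contradicted by a decaying approximate solution of the adjoint system. In the Airy case the estimate allows small Lipschitz perturbations of the principal part. It thus applies to the difference of two $C^1$ solutions, and Baire's theorem gives non-existence.

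Section \ref{sec.analytic}, on analytic systems, is independent. There the observation time is fixed first and the frequency tends to infinity afterwards. Polynomial losses are then harmless, and no constraint on $\sigma$ arises.

Several ingredients are classical. Carleman estimates after Holmgren's change of variables are the tool of the uniqueness theorems of Calder\'on and H\"ormander \cite[Chapter 28]{Hor}. Lower bounds by convexity are in the spirit of Agmon and Nirenberg \cite{AN}. Testing against adjoint solutions, combined with Baire's theorem, comes from the theory of local solvability \cite[Chapter 26]{Hor}. The normal forms are those of \cite{LNT,Mo2}. Section \ref{sec.analytic} uses weights of Nagumo's type \cite{Nag}, and majorant series as in \cite{Met,Mo1}.

\subsubsection{Example: a Van der Waals gas}

Consider
$$\d_tu_1+\d_xu_2=0,\qquad\d_tu_2+\d_x\big(p(u_1)\big)=0,$$
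with $p\in C^\infty$, $p'(v_*)=0$ and $p''(v_*)>0$. The function $(v_*+x^2-t,x)$ satisfies the system at the origin. After subtracting it, we are in the Airy case with $t_\star=x^2$. By Theorem \ref{th.airy}, for any $\sigma<1$ and for generic $h=O(x^3)$ in $G^\sigma$, the datum $(v_*+x^2,x)+h$ generates no $C^1$ solution near the origin. Yet this datum is strictly hyperbolic at every small $x\ne0$.

\section{Main assumptions and results}

\subsection{Branching eigenvalues}

The principal symbol is $A(t,x,\xi)=\sum_j\xi_jA_j(t,x,0)$, and we put $L=\d_t-\sum_jA_j(t,x,0)\d_{x_j}$.

Suppose that $|\xi_0|=1$ and that $A(0,0,\xi_0)$ has a real eigenvalue $\mu_0$ of algebraic multiplicity two. Near $(0,0,\xi_0)$, the corresponding invariant subspace of $A$ has a smooth real basis. In this basis $A$ acts as $\mu\,\Id+A^\circ$, with $\mu$ real and $A^\circ$ a traceless $2\times2$ matrix. The two eigenvalues are
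$$\mu\pm i\sqrt\Delta,\qquad\Delta=\det A^\circ.$$

\begin{defi}
The double eigenvalue is \emph{stiff} if $\d_t\Delta(0,0,\xi_0)=\g_0^2$ with $\g_0>0$. We then put $\eta=1/2$.

It is \emph{smooth} if $A^\circ(0,x,\xi)=0$ for $(x,\xi)$ near $(0,\xi_0)$ and $\det\d_tA^\circ(0,0,\xi_0)=\g_0^2$ with $\g_0>0$. We then put $\eta=1$. It is \emph{smooth in the direction $\xi_0$} if the vanishing of $A^\circ(0,x,\xi)$ is required only for $\xi=\xi_0$.
\end{defi}

We use two sets of hypotheses.

\begin{hypo}[All directions]\label{hyp.all}
The spectrum of $A(0,x,\xi)$ is real for $x$ near $0$ and $\xi\in\R^d$. The eigenvalues of the matrices $A(0,0,\xi)$, $|\xi|=1$, have multiplicity at most two, and at least one is double. Either all double eigenvalues are stiff (Airy case), or all are smooth (smooth case).
\end{hypo}

\begin{hypo}[One direction]\label{hyp.one}
The $A_j$ and $f$ are analytic and $f(t,x,0)\equiv0$. For some unit vector $\xi_0$, the spectrum of $A(0,x,\xi_0)$ is real for $x$ near $0$. The matrix $A(0,0,\xi_0)$ has one double eigenvalue and $N-2$ simple ones, and one of the following holds:
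\begin{itemize}
\item[\rm(a)] the double eigenvalue is stiff;
\item[\rm(b)] it is smooth;
\item[\rm(c)] it is smooth in the direction $\xi_0$, and $N=2$.
\end{itemize}
\end{hypo}

No condition is imposed on $\d_uf$ or on the flatness of the transition. For $d=1$ the hypotheses of \cite{Mo2} imply both assumptions.

\subsection{Statement of the results}

Let $(\mathsf M_n)_{n\ge0}$ be a positive sequence such that
\be\label{class}
(\mathsf M_n/n!)^{1/n}\to\infty .
\ee
We denote by $C^{\mathsf M}$ the Banach space of maps $h:\R^d\to\R^N$ with finite norm $\sup_{k\in\mathbb N^d}\|\d^kh\|_{L^\infty}/\mathsf M_{|k|}$. The choice $\mathsf M_n=c^nn!^{1/\sigma}$, with $c>0$ and $0<\sigma<1$, gives the Gevrey space $G^\sigma_c$, with norm $\|\cdot\|_{\sigma,c}$. The choice $\mathsf M_n=n!\log^n(e+n)$ gives a quasi-analytic class. A \emph{local solution} is a solution defined, for some $T>0$, on
$$\Omega_T=\{(t,x):\ t\ge0,\ t+|x|^2\le T\}.$$

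\begin{theo}[Non-existence in the Airy case]\label{th.airy}
Let Assumption {\rm\ref{hyp.all}} hold in the Airy case, and let $f(0,0,0)=0$. Let $X$ be the Banach space of all $h\in C^{\mathsf M}$ with $h(x)=O(|x|^3)$ at the origin.
\begin{itemize}
\item[\rm(i)] If $C^{\mathsf M}=G^\sigma_c$, with any $\sigma\in(0,1)$ and $c>0$, the data for which \eqref{Cauchy} has a local $C^1$ solution form a meagre subset of $X$.
\item[\rm(ii)] For any sequence satisfying \eqref{class}, the data for which \eqref{Cauchy} has a local $C^{1,\alpha}$ solution, for some $\alpha>0$, form a meagre subset of $X$.
\end{itemize}
\end{theo}

Some condition on $h$ at the origin is needed, since otherwise $h$ could move the system into the strictly hyperbolic region.

\begin{theo}[Non-existence in the smooth case]\label{th.smooth}
Let Assumption {\rm\ref{hyp.all}} hold in the smooth case, and let $f(t,x,0)\equiv0$. For any $\sigma\in(0,1)$ and $c>0$, let $X$ be the closure in $G^\sigma_c$ of the maps which vanish near the origin. The data for which \eqref{Cauchy} has a local $C^1$ solution form a meagre subset of $X$.
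\end{theo}

In both cases, then, there are arbitrarily small $G^\sigma$ data with no local $C^1$ solution. In the next statement, $h_\l$ is a wave packet of frequency $\l\xi_0$, attached to a double eigenvalue and constructed in Lemma \ref{lem.packets}. It satisfies $\|h_\l\|_{\sigma,c}\le\exp(C\l^\sigma)$.

\begin{theo}[Time of breakdown]\label{th.time}
Let Assumption {\rm\ref{hyp.all}} hold, and let $f(t,x,0)\equiv0$. Let $M=M(\l)$ satisfy $M/\log\l\to\infty$ and $M/\l\to0$ as $\l\to\infty$. If the data $e^{-M}h_\l$ generate solutions on $\Omega_{T_\l}$ with uniformly bounded Lipschitz constants, then
\be\label{time}
T_\l\le(1+o(1))\Big(\frac{(1+\eta)M}{\g_0\l}\Big)^{1/(1+\eta)}.
\ee
\end{theo}

For $M=\l^\delta$, this is of the order of the observation time in \cite{Mo2}. The constant is optimal. Indeed, for the linear model $\d_tu_1=t^{2\eta-1}\d_xu_2$, $\d_tu_2=-\g_0^2t\,\d_xu_1$, the frequency $\xi$ is amplified by at most $\exp(\g_0|\xi|t^{1+\eta}/(1+\eta))$, up to a polynomial factor.

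\begin{theo}[Instability of analytic systems]\label{th.analytic}
Let Assumption {\rm\ref{hyp.one}} hold, and let $\sigma\in(0,1)$ and $c>0$. There are cones
$$\mathcal K_n=\{t\ge0,\ |x|_1/r_n+t/T_n<1\},\qquad r_n\to0,\quad T_n/r_n\to0,$$
data $h_n\to0$ in $G^\sigma_c$, and smooth solutions $u_n$ of \eqref{Cauchy} on $\mathcal K_n$, such that
$$\lim_{n\to\infty}\|u_n\|_{L^2(\mathcal K_n)}\big/\|h_n\|_{\sigma,c}^{\alpha}=+\infty\qquad\text{for every }\alpha>0.$$
\end{theo}

This is the instability of \cite{Mo2}, with $1$ in place of $1/3$ and $2/13$.

\begin{remark}
Two limitations remain. First, for $d\ge2$ our proof of non-existence needs information in all directions. Second, Theorem \ref{th.analytic} does not cover an eigenvalue which is smooth in a single direction when $N\ge3$ and $d\ge2$. That configuration is allowed in the statement of \cite{Mo2}, whose proof is written for $N=2$. Case (b) corresponds to Hypothesis 1.5 of \cite{LNT}. In the Airy case, $N$ and $d$ are arbitrary.
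\end{remark}

\section{Normal forms and a Carleman estimate}\label{sec.carleman}

Assumption \ref{hyp.all} holds in this section and the next.

\subsection{The weight}

Put $\tau=t+|x|^2$. Fix $\kappa\in[0,1/4]$ and $\e\in(0,1/4]$. Given a small $t_0>0$, define functions of $\tau\ge0$ by
\be\label{weight}
\rho=\tau+t_0,\quad\omega=\e\rho^\kappa,\quad\nu(0)=\frac1{t_0},\quad\frac{\nu'}{\nu}=\eta\,\frac{1-2\omega}{\rho},\quad\phi=\int_0^\tau\nu,\quad\beta=\frac{1-\omega}{\rho}.
\ee
We always have $\rho\le1$. With $k=1/\eta$, differentiation gives
\be\label{signs}
\beta\le\frac1\rho\le\frac1{t_0}\le\nu,\quad-\beta'\ge\frac{3}{4\rho^2},\quad\beta''\ge0,\quad\nu''\le0,\quad\beta\nu^k-(\nu^k)'=\frac{\omega\nu^k}{\rho}.
\ee
We write $\|w\|_\phi$ for the space-time $L^2$ norm of $e^{-\phi}w$.

We consider operators $\LL=L-\sum_jB_j(t,x)\d_{x_j}$. In the smooth case $B_j=0$. In the Airy case the $B_j$ are real Lipschitz matrices with
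\be\label{B}
|B_j|\le\e_0\tau^{1+\kappa},\qquad|\nabla_{t,x}B_j|\le\e_0\tau^\kappa\qquad\text{on }\Omega_T.
\ee

\begin{prop}[Carleman estimate]\label{prop.carleman}
There are $T_1,\e_0,C>0$ such that, for $t_0\le1/C$, $T\le T_1$, all $\LL$ as above and all Lipschitz maps $w$ on $\Omega_T$ vanishing on $\d\Omega_T$,
\be\label{carleman}
\|\omega^{1/2}\rho^{1/2-\eta}w\|_\phi\le Ct_0^{1/2}\|\LL w\|_\phi .
\ee
\end{prop}

The rest of this section is the proof. We use the coordinates $(\tau,x)$, in which $\Omega_T=\{|x|^2\le\tau\le T\}$. By density we may take $w$ smooth and supported in the interior of $\Omega_T$. The norm and scalar product of $L^2(\R^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\Lambda=(1+|D_x|^2)^{1/2}$.

\subsection{Normal forms}

In the new coordinates $L=J(\d_\tau-\sum_j\tilde A_j\d_{x_j})$, with $J=\Id-2A(t,x,x)$. The symbol $\tilde A=J^{-1}A$ equals $A$ for $x=0$.

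\begin{lemma}\label{lem.normal}
Let $A(0,0,\xi_0)$ have a double eigenvalue. In a conic neighborhood of $(0,0,\xi_0)$, the corresponding left invariant subspace of $\tilde A$ has a smooth basis $l_1,l_2$, homogeneous of degree $0$, such that
\begin{align}
l_1\tilde A&=\tilde\mu l_1+|\xi|l_2,& l_2\tilde A&=\tilde\mu l_2-q|\xi|^{-1}l_1&&\text{(Airy case)},\label{nf.airy}\\
l_1\tilde A&=(\tilde\mu-iq)l_1,& l_2\tilde A&=(\tilde\mu+iq)l_2&&\text{(smooth case)}.\label{nf.smooth}
\end{align}
Here $\tilde\mu$ and $q$ are real, smooth, homogeneous of degrees $1$ and $k$, and
\be\label{q}
q|_{\tau=0}\le0,\qquad q(0,0,\xi_0)=0,\qquad\d_\tau q(0,0,\xi_0)=\g_0^k.
\ee
In the smooth case $q=tb$, with $b$ smooth and positive.
\end{lemma}

\begin{proof}
Write the block of $\tilde A$ as $\tilde\mu\,\Id+\tilde A^\circ$, and note that
\be\label{pencil}
J\big(z-\tilde A(\tau,x,\xi)\big)=z-A(t,x,\xi+2zx).
\ee

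In the Airy case take $q=\det\tilde A^\circ$. At $(0,0,\xi_0)$ the matrix $\tilde A^\circ$ is nilpotent, and it is nonzero since $dq\ne0$. Choose $l_1$ so that $l_1$ and $l_2=|\xi|^{-1}l_1\tilde A^\circ$ are independent. Then \eqref{nf.airy} follows from $(\tilde A^\circ)^2=-q\,\Id$. By G\aa rding's theorem \cite[Lemma 8.7.3]{Hor}, a homogeneous polynomial $P$ which is hyperbolic in one direction is hyperbolic in all directions of the same component of $\{P\ne0\}$. So $\det(z-A(0,x,\xi))$, as a polynomial in $(z,\xi)$, is hyperbolic in the direction $(1,2x)$ for small $x$. By \eqref{pencil}, $q\le0$ on $\tau=|x|^2$. As $q$ increases with $\tau$, we get \eqref{q}.

In the smooth case solve $z=\mu(0,x,\xi+2zx)$ by the implicit function theorem. For this $z$ and $t=0$, the matrix \eqref{pencil} has a kernel of dimension two. Hence $\tilde A^\circ$ vanishes on $t=0$. The smooth matrix $\tilde A^\circ/t$ has determinant $\g_0^2$ at $(0,0,\xi_0)$, so it has simple eigenvalues $\mp ib$. This gives \eqref{nf.smooth} and \eqref{q}.
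\end{proof}

For the operator $\LL$, the $\tilde A_j$ are replaced by $\tilde A_j+\tilde B_j$, where the $\tilde B_j$ satisfy \eqref{B} with $C\e_0$ in place of $\e_0$. We may assume that they do so on $[0,2T_1]\times\R^d$, and that they are smooth for $\tau>0$. Indeed, extend the entries of $\tau^{-\kappa}\tilde B_j$ with the same Lipschitz constant, truncate them at $\pm C\e_0\tau$, extend them as odd functions of $\tau$, and mollify. The estimate \eqref{carleman} passes to uniform limits of the coefficients.

The form \eqref{nf.airy} depends smoothly on the matrix, and simple eigenvalues stay real. So the perturbed symbol has the same normal form, with $\tilde\mu+\mu_B$ and $q+q_B$ in place of $\tilde\mu$ and $q$, and with rows $l_j$ which are uniformly Lipschitz in $(\tau,x)$.

\subsection{A positivity lemma}

We use Bony's para-differential quantization $\op$. Let $\Gamma^m_j$, $j=0,1$, be the class of symbols with $\|\d_\xi^\alpha a(\cdot,\xi)\|_{W^{j,\infty}}\le C_\alpha(1+|\xi|)^{m-|\alpha|}$. Homogeneous symbols are cut off near $\xi=0$. An operator has order $m$ if it maps $H^s$ to $H^{s-m}$ for all $s$. We recall the following facts from \cite[Chapters 5 and 6]{MetBook}. The norms are bounded by seminorms of the symbols, bilinearly in the case of a product.
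\begin{itemize}
\item[(P1)] If $a\in\Gamma^m_0$, then $\op(a)$ has order $m$.
\item[(P2)] If $a\in\Gamma^m_1$ and $a'\in\Gamma^{m'}_1$, then $\op(a)\op(a')-\op(aa')$ has order $m+m'-1$, and $\op(a)^*-\op(a^*)$ has order $m-1$.
\item[(P3)] If $a=a(x)\in W^{1,\infty}$, then $a-\op(a)$ maps $H^s$ to $H^{s+1}$ for $-1\le s\le0$.
\item[(P4)] If $a\in S^m_{1,0}$, then $\op(a)-a(x,D)$ is smoothing.
\end{itemize}
We also use the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Hor}: if $0\le a\in S^m_{1,0}$, then $\Re a(x,D)\ge-C\Lambda^{m-1}$, where $\Re$ denotes the symmetric part.

Extend $\tilde\mu$ to all $(x,\xi)$ by means of a fixed conic cut-off. Then take a cut-off $\chi_\varrho(x,\xi)$ on a conic neighborhood of $(0,\xi_0)$ of size $\varrho$, and replace $q$ by
$$\chi_\varrho q+(1-\chi_\varrho)\g_0^k\tau|\xi|^k.$$
We keep the name $q$, and put $q'=\d_\tau q-\{\tilde\mu,q\}$. By \eqref{q}, the original $q|_{\tau=0}$ has a maximum at $(0,\xi_0)$, so it vanishes there to second order. Hence $q'=(\g_0^k+O(\varrho))|\xi|^k$ for $\tau=0$. Choosing $\varrho$ and then $T_1$ small, we obtain for all $(x,\xi)$
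\be\label{qglobal}
q|_{\tau=0}\le0,\qquad q'\ge\tfrac12\g_0^k|\xi|^k\quad(0\le\tau\le2T_1).
\ee
Extend $\mu_B$ and $q_B$ by a cut-off, and define
$$\MM=\Re\op(\tilde\mu+\mu_B),\quad Q=\Re\op(q+q_B),\quad\DD=\d_\tau-i\MM,\quad Q'=\d_\tau Q-i[\MM,Q].$$
The operator $\DD$ is skew-symmetric in space-time, and $\d_\tau\langle QY,Y\rangle=2\Re\langle QY,\DD Y\rangle+\langle Q'Y,Y\rangle$.

\begin{lemma}\label{lem.pos}
If $T_1$ and $\e_0$ are small, there are $c,C>0$ such that
$$Q'-\beta Q\ge c\,\omega\Lambda^k-C\rho^{-1}\Lambda^{k-1}\qquad(0\le\tau\le2T_1).$$
\end{lemma}

\begin{proof}
The symbol $q'$ is the derivative of $q$ along the vector field $\d_\tau-\{\tilde\mu,\cdot\}$. By \eqref{qglobal}, the derivative of $q'$ along this field is $O(q')$. Integrating from $\tau=0$, we find $q\le\tau(1+C\tau)q'$. Thus
$$q'-\beta q\ge\big(1-(1-\omega)(1+C\tau)\big)q'\ge\tfrac14\g_0^k\,\omega|\xi|^k$$
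as soon as $C\tau\le\omega/2$, which holds for small $T_1$. After multiplication by $\rho$, both sides are bounded in $S^k_{1,0}$, uniformly in $\tau$ and $t_0$. When $B=0$, the lemma follows from (P4), the commutator formula and the sharp G\aa rding inequality.

The symbol $q_B$ is $O(\e_0\tau^{1+\kappa})$ in $\Gamma^k_0$. The symbols $\d_\tau q_B\in\Gamma^k_0$, $q_B\in\Gamma^k_1$ and $\mu_B\in\Gamma^1_1$ are $O(\e_0\tau^\kappa)$. By (P1) and (P2), they contribute to $Q'-\beta Q$ an operator of order $k$ and of norm at most $C\e_0\tau^\kappa\le C\e_0\omega/\e$. It is absorbed for small $\e_0$.
\end{proof}

\subsection{Estimates for the blocks}

Let $\chi(x,\xi)$ be a conic cut-off, supported where the normal forms hold and the symbols have not been modified. To each row $l$, either a left eigenvector for a simple eigenvalue or one of $l_1,l_2$, we associate $v=\op(\chi l)w$. Put $R(\tau)=\|\LL w(\tau)\|+\|w(\tau)\|$. We claim that
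\be\label{block}
\|\omega^{1/2}\rho^{1/2-\eta}v\|_\phi\le Ct_0^{1/2}\mathcal R,\qquad\mathcal R=\|\LL w\|_\phi+\|w\|_\phi.
\ee
By (P3), $\d_\tau w=i\,\op(\tilde A+\tilde B)w+O(R)$ in $L^2(\R^d)$. The equations for $v$ below follow from this, (P1) and (P2).

\subsubsection{Simple eigenvalues and the decaying mode}

For a simple eigenvalue we have $\DD v=O(R)$, where $\MM$ is now built from that eigenvalue.

For $v=v_2=\op(\chi l_2)w$ in the smooth case, we have $\DD v+\op(\chi tbl_2)w=O(R)$. Write $t=t_+-t_-$, both parts being truncated for large $x$. Since $t_-w=0$, (P3) gives $\|\op(t_-)w\|_{H^1}\le C\|w\|$. So $t$ may be replaced by $t_+$. Extend $b$ as a positive symbol of degree one and put $E=\op(b^{1/2})$. By (P2), and (P3) with $s=-1/2$,
$$\DD v+E^*t_+Ev=O(R).$$

In both situations we take the real scalar product with $e^{-2\phi}v$ and integrate. This gives $\|\nu^{1/2}v\|_\phi^2\le C\mathcal R\|v\|_\phi$. Hence $\|v\|_\phi\le Ct_0\mathcal R$, which implies \eqref{block}.

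\subsubsection{The growing mode in the smooth case}

Here $\DD v_1-Qv_1=O(R)$. Put $V=e^{-\phi}v_1$ and $F=\DD V+(\nu-Q)V$. Integration by parts and \eqref{signs} give
$$\Re\!\int\langle F,2\DD V+\beta V\rangle\,d\tau=\int2\|\DD V\|^2+\Big(\frac{\omega\nu}\rho-\frac{\beta'}2\Big)\|V\|^2+\langle(Q'-\beta Q)V,V\rangle\,d\tau.$$
By Lemma \ref{lem.pos}, the last term is at least $-C\rho^{-1}\|V\|^2$. It is absorbed, because $\omega\nu\ge\e t_0^{-3/4}$ is large. Since $\beta^2\le-2\beta'$, the Cauchy--Schwarz inequality yields
$$\int\omega\nu\rho^{-1}\|V\|^2\,d\tau\le C\int\|F\|^2\,d\tau.$$
As $\nu\ge1/t_0$, this proves \eqref{block}.

\subsubsection{The Airy block}

Put $y_0=\Lambda^{-1}v_1$ and $z_0=iv_2$. By \eqref{nf.airy},
$$\DD y_0=z_0+g_1,\qquad\DD z_0=Qy_0+g_2,\qquad\|\Lambda g_1\|+\|g_2\|\le CR.$$

We first remove $g_1$. Solve $(\d_\tau+\Lambda)y_1=g_1$ with $y_1(0)=0$. Since $\phi'\ge1/t_0$, Young's inequality in $\tau$, applied at each frequency, gives
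$$\|\Lambda^2y_1\|_\phi+\|\Lambda\d_\tau y_1\|_\phi+t_0^{-1}\|\Lambda y_1\|_\phi\le C\mathcal R.$$
Let $\theta(\tau)$ be a fixed cut-off, equal to $1$ on $[0,T_1]$ and to $0$ near $2T_1$. Put
$$y=y_0-\theta y_1,\qquad z_1=g_1-\DD(\theta y_1)=(\theta\Lambda+i\theta\MM-\theta')y_1.$$
Then $\DD y=z_0+z_1$ and $(\DD^2-Q)y=g_2+\theta Qy_1+\DD z_1$. Therefore
\be\label{reduction}
\|(\DD^2-Q)y\|_\phi\le C\mathcal R,\qquad\|\Lambda y-v_1\|_\phi+\|\DD y-iv_2\|_\phi\le Ct_0\mathcal R.
\ee

The function $Y=e^{-\phi}y$ vanishes near $\tau=0$ and $\tau=2T_1$. Let
$$F=e^{-\phi}(\DD^2-Q)y=\DD^2Y+2\nu\DD Y+(\nu^2+\nu'-Q)Y.$$
Integration by parts gives
\begin{multline*}
\Re\!\int\langle F,2\DD Y+\beta Y\rangle\,d\tau=\int(4\nu-\beta)\|\DD Y\|^2+\langle(Q'-\beta Q)Y,Y\rangle\\
+\Big(\frac{\omega\nu^2}\rho-\nu\beta'+\frac{\beta''}2-\nu''\Big)\|Y\|^2\,d\tau.
\end{multline*}
By \eqref{signs} and Lemma \ref{lem.pos}, the integrand on the right is at least
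$$3\nu\|\DD Y\|^2+\Big(\omega\nu^2+\frac{3\nu}{4\rho^2}\Big)\|Y\|^2+c\,\omega\|\Lambda Y\|^2-\frac C\rho\|\Lambda Y\|\,\|Y\|.$$
The last term is absorbed, again because $\omega\nu$ is large. The Cauchy--Schwarz inequality then yields
$$\int\nu\|\DD Y\|^2+\omega\nu^2\|Y\|^2+\omega\|\Lambda Y\|^2\,d\tau\le C\int\nu^{-1}\|F\|^2\,d\tau\le Ct_0\mathcal R^2.$$
Since $e^{-\phi}\DD y=\DD Y+\nu Y$, this and \eqref{reduction} prove \eqref{block} for $v_1$ and $v_2$.

\subsection{End of the proof of Proposition \ref{prop.carleman}}

By compactness of the sphere, we can choose finitely many cut-offs $\chi$ as above whose sum is $1$ for small $x$ and large $\xi$. On the support of each of them, the rows $l$ form an invertible matrix. So (P2) gives
$$\|w\|\le C\sum\|v\|+C\|w\|_{H^{-1}},$$
with a constant which stays bounded as $T_1$ decreases. As $w(\tau)$ is supported in $|x|^2\le T_1$, the last term is absorbed for small $T_1$. Hence \eqref{block} holds with $w$ in place of $v$. Finally $\omega\rho^{1-2\eta}\ge\e t_0^{1/4}$, so the term $\|w\|_\phi$ of $\mathcal R$ is absorbed for small $t_0$. \qed

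\section{Highly oscillating data and non-existence}\label{sec.non}

\subsection{Wave packets}

Fix a double eigenvalue $\mu_0$ of $A(0,0,\xi_0)$. For large $\l$, put
$$t_\l=\l^{-1/(1+\eta)},\qquad s=t/t_\l,\qquad y=x/\ell,$$
where $\ell=\l^{-1/2}$ in the Airy case and $\ell=\l^{-1/4}$ in the smooth case. Note that $\l t_\l=t_\l^{-\eta}$ and $\ell^2\le t_\l$.

\begin{lemma}\label{lem.packets}
There are smooth maps $\Psi$ and $\Psi^*$, defined for $t\ge0$ in a fixed neighborhood of the origin, such that
\begin{align}
|\Psi|+\l^{-1}|\nabla_x\Psi|+t_\l^\eta|L\Psi|&\le Ce^{-|y|^2/2}\,\mathbf 1_{s\le1},\label{psi}\\
|\Psi^*|+\l^{-1}|\nabla_x\Psi^*|+\l^{1/6}t_\l^\eta|L^*\Psi^*|&\le C(1+s)^C\exp\Big(-\frac{\g_0s^{1+\eta}}{1+\eta}\Big)\mathbf 1_{|y|\le1},\label{psistar}
\end{align}
and such that $h_\l=\Re\Psi(0,\cdot)$ satisfies
\be\label{pairing}
|\langle h_\l,\Psi^*(0)\rangle|\ge c\,t_\l^{1-\eta}\ell^d.
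\ee
Moreover $\Psi(0,x)=e^{i\l x\cdot\xi_0}p_\l(y)e^{-|y|^2}$, where $p_\l$ is a polynomial with bounded degree and coefficients, and $p_\l(y)=O(|y|^3)$ at the origin.
\end{lemma}

\begin{proof}
Let $g(y)=y_1^{N+2}e^{-|y|^2}$, and choose a real $g^*\in C_c^\infty(\{|y|<1\})$ with $\int gg^*\ne0$. Let $G(s,y)=\theta(s)g(y)$, where $\theta$ is smooth, equal to $1$ near $0$ and to $0$ for $s\ge1$. Up to terms of order zero, $-L^*$ is the operator $L$ with $A$ replaced by its transpose $A^{\sf T}$. Since $\l\ell\ge\l^{1/2}$, non-stationary phase gives $\langle\overline{\Psi(0)},\Psi^*(0)\rangle=O(\l^{-\infty})$ for the maps constructed below. So it suffices to prove \eqref{pairing} with $\Psi(0)$ in place of $h_\l$.

\emph{Smooth case.} Solve $S_t=\mu(t,x,S_x)$ with $S(0,x)=x\cdot\xi_0$. The matrix $A(t,x,S_x)^{\sf T}$ has a smooth eigenvector $e^*(t,x)$ with eigenvalue $S_t+itb(t,x)$, where $b(0,0)=\g_0$. By semi-simplicity, there is a smooth section of $\ker(A-\mu)(0,x,\xi_0)$ which is not orthogonal to $e^*$ at the origin. Let $e(x)$ be its Taylor polynomial of degree one, and put
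$$\Psi=e^{i\l S}G\,e(x),\qquad\Psi^*=e^{i\l S}e^{-\g_0s^2/2}g^*(y)\,e^*(t,x).$$
We have $(S_t-A(t,x,S_x))e=O(t+|x|^2)$, which gives \eqref{psi}. In $L^*\Psi^*$, the principal terms combine into the factor $\l t(b-\g_0)=O(\l^{1/4}(1+s)^2)$, and the other derivatives cost at most $\ell^{-1}=\l^{1/4}$. This gives \eqref{psistar}. The bound \eqref{pairing} follows from the choice of $e$ and $g^*$.

\emph{Airy case.} Let $P(t,x,z,\xi)$ and $\mathsf C(t,x,z,\xi)$ be the determinant and the adjugate of $z-A(t,x,\xi)$. Near $(0,0,\mu_0,\xi_0)$ we have $P=E\,((z-\mu)^2+\Delta)$, where $E$ takes a value $E_0\ne0$ at that point. As $\Delta|_{t=0}\le0$, the derivatives $\d_x\Delta$ and $\d_\xi\Delta$ vanish there, so $dP=E_0\g_0^2\,dt$. In particular the value $\mathsf C_0$ of $\mathsf C$ is not zero. Choose real vectors with $e^*\cdot\mathsf C_0e\ne0$.

Let $\mathsf C^1$ be the Taylor polynomial of degree one of $\mathsf C$ in $(t,x)$. With $S=\mu_0t+x\cdot\xi_0$ and $D=-i\nabla_{t,x}$, put
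$$\Psi=\l^{1-N}\mathsf C^1(t,x,D)\big(e^{i\l S}Ge\big),\qquad\Psi^*=\l^{1-N}(\mathsf C^1)^{\sf T}(t,x,D)\big(e^{i\l S}G^*e^*\big),$$
where $G^*=a(s)g^*(y)$ and $a(s)={\rm Ai}(\g_0^{2/3}s)$. At most $N-1$ derivatives fall on $g$, so $\Psi(0,\cdot)$ has the stated form.

The operator $L\,\mathsf C^1(t,x,D)-iP(t,x,D)$ is the sum of an operator of order $N-1$ and of an operator of order $N$ with coefficients $O(t^2+|x|^2)$. Conjugation by $e^{i\l S}$ turns $\l^{-1}D$ into $(\mu_0+\l^{-1/3}D_s,\ \xi_0+\l^{-1/2}D_y)$. Taylor's formula for $P$ therefore gives
$$L\Psi=iE_0\l^{1/3}e^{i\l S}\big((-\d_s^2+\g_0^2s)G\,e+O(\l^{-1/6})\big).$$
The remainder is a finite sum of derivatives of $G$, with coefficients polynomially bounded in $(s,y)$. This proves \eqref{psi}. The same computation for $A^{\sf T}$ proves \eqref{psistar}, because $a''=\g_0^2sa$ and all derivatives of $a$ decay like $\exp(-\frac23\g_0s^{3/2})$, up to powers of $s$.

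Finally $\Psi^*=e^{i\l S}(G^*\mathsf C_0^{\sf T}e^*+O(\l^{-1/3}))$, and $\int_0^\infty(-\theta''+\g_0^2s\theta)a\,ds=-a'(0)\ne0$. By Green's formula,
\begin{align*}
\langle\Psi(0),\Psi^*(0)\rangle&=\int\langle\Psi,L^*\Psi^*\rangle-\langle L\Psi,\Psi^*\rangle\,dt\\
&=iE_0\l^{1/3}t_\l\ell^d\Big(a'(0)\,e^*\!\cdot\mathsf C_0e\int gg^*+o(1)\Big),
\end{align*}
which proves \eqref{pairing}.
\end{proof}

The formula for $\Psi(0,\cdot)$ defines $h_\l$ as an entire function. For $0<\varrho\le1$, it is bounded by $\l^Ce^{2\l\varrho}$ on $|\Im x|\le\varrho$. We apply Cauchy's inequalities, first with an arbitrarily small fixed $\varrho$, then with $\varrho=\l^{\sigma-1}$. This gives
\be\label{size}
\|h_\l\|_{C^{\mathsf M}}\le e^{o(\l)}\quad\text{under \eqref{class}},\qquad\|h_\l\|_{\sigma,c}\le e^{C\l^\sigma}.
\ee

\subsection{Bounds from below}

Fix $\g\in(0,\g_0)$, and take $t_0=(\g\l)^{-1/(1+\eta)}$ in \eqref{weight}. Then $t_0$ is comparable to $t_\l$, and
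\be\label{nu}
\nu=\g\l\rho^\eta\exp\Big(-2\eta\e\int_{t_0}^\rho r^{\kappa-1}dr\Big).
\ee
For fixed $T$ and large $\l$, it follows that
\be\label{phi}
\phi(T-t_0)\ge c_T\l^{1-\e}\quad\text{if }\kappa=0,\qquad\phi(T-t_0)\ge c_T\l\quad\text{if }\kappa>0.
\ee

\begin{prop}[Estimate from below]\label{prop.below}
Let $\e_0$ be small enough, depending only on $A,\kappa,\e,\g$. For any $K>0$, the following holds for large $\l$. Let $T\le T_1$ satisfy $\phi(T-t_0)\ge\log\l$, and let $\LL$ be as in Proposition {\rm\ref{prop.carleman}}. If $u$ is Lipschitz on $\Omega_T$, with $|\LL u|\le K|u|$ and $u(0,\cdot)=h_\l$, then
$$\|u\|_{L^2(\Omega_T)}\ge\l^{-d-1}e^{\phi(T-t_0)}.$$
\end{prop}

\begin{proof}
The constants $C$ below are independent of $K$ and $\e_0$. Put $\mathcal V=(t_0\ell^d)^{1/2}$. If the conclusion fails, then $t_0^{-1}e^{-\phi(T-t_0)}\|u\|_{L^2}\le\mathcal V$. Let $\zeta=\min(1,(T-\tau)/t_0)$ and $U=\zeta u$. Then
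\be\label{LU}
|\LL U|\le K|U|+F,\qquad\|F\|_\phi\le C\mathcal V.
\ee
By \eqref{B}, \eqref{psi} and the hypothesis on $T$, we also have $\|\LL(\zeta\,\Re\Psi)\|_\phi\le Ct_0^{-\eta}\mathcal V$.

Put $W=\omega^{1/2}(\rho/t_0)^{1/2-\eta}\le1$. The map $U-\zeta\,\Re\Psi$ vanishes on $\d\Omega_T$, so Proposition \ref{prop.carleman} gives
$$\|WU\|_\phi\le CKt_0^\eta\|U\|_\phi+C\mathcal V.$$
Since $t_0^\eta\le Ct_0^{3/8}W$, we obtain $\|WU\|_\phi\le C\mathcal V$ for large $\l$.

On the support of $\Psi^*$ we have $\rho\le t_\l(s+C)$. Hence $W^{-1}\le Ct_0^{-\kappa/2}(1+s)$ there, and $\phi\le\g(s+C)^{1+\eta}/(1+\eta)$ by \eqref{nu}. Because $\g<\g_0$, the bounds \eqref{B} and \eqref{psistar} yield
\begin{align*}
\|e^\phi\Psi^*\|_{L^2}&\le C\mathcal V,\\
\big\|W^{-1}e^\phi(|\LL^*\Psi^*|+K|\Psi^*|)\big\|_{L^2}&\le Ct_0^{-\kappa/2}\big(\l^{-1/6}+\e_0t_0^\kappa+Kt_0^\eta\big)t_0^{-\eta}\mathcal V.
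\end{align*}
As $t_0^{-\kappa/2}\le C\l^{1/12}$, the last expression is at most $(C\e_0+o(1))t_0^{-\eta}\mathcal V$.

The hypothesis on $T$ implies $T/t_0\to\infty$, so $\zeta=1$ on the support of $\Psi^*(0)$. Green's formula, \eqref{pairing} and \eqref{LU} now give
$$c\,t_0^{-\eta}\mathcal V^2\le\Big|\int\langle U,\LL^*\Psi^*\rangle-\langle\LL U,\Psi^*\rangle\,dt\Big|\le(C\e_0+o(1))\,t_0^{-\eta}\mathcal V^2.$$
This is impossible for small $\e_0$ and large $\l$.
\end{proof}

\subsection{Conclusion: non-existence and breakdown}

Let $u_1$ and $u_2$ be Lipschitz solutions of the system in \eqref{Cauchy}. Subtracting the equations, we find
\be\label{difference}
|\LL(u_2-u_1)|\le K|u_2-u_1|,\qquad B_j=A_j(t,x,u_1)-A_j(t,x,0),
\ee
where $K$ depends only on the system and on a bound for $\nabla_xu_2$.

\begin{proof}[Proof of Theorem {\rm\ref{th.time}}]
Suppose that along a sequence $T_\l\ge T:=\theta((1+\eta)M/(\g_0\l))^{1/(1+\eta)}$, with a fixed $\theta>1$. Then $T\to0$ and $T/t_\l\to\infty$. Take $\kappa=\e=1/4$, and $\g<\g_0$ such that $\theta_1:=\theta^{1+\eta}\g/\g_0>1$. By \eqref{nu}, $\phi(T-t_0)\sim\theta_1M$. Apply \eqref{difference} with $u_1=0$, and Proposition \ref{prop.below} to $e^M$ times the solution. The $L^2(\Omega_T)$ norm of the solution is then at least $\exp((\theta_1-1+o(1))M)$. This contradicts the Lipschitz bound.
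\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th.airy}}]
For (i) take $\kappa=0$ and $\e<\min(1/4,1-\sigma)$. For (ii) take $\e=1/4$ and $\kappa=1/j$, with an integer $j\ge4$. Let $\g=\g_0/2$, and let $\e_1$ be a small multiple of $\e_0$. For large $n$, let $F_n$ be the set of $h\in X$ for which \eqref{Cauchy} has a Lipschitz solution on $\Omega_{1/n}$ with
$$|\nabla_{t,x}u|\le\e_1\tau^\kappa\quad\text{almost everywhere}.$$
This set is closed, by Ascoli's theorem and weak-$*$ compactness of the gradients.

A $C^1$ solution with datum in $X$ has $\nabla_{t,x}u(0,0)=0$, because $f(0,0,0)=0$. So for $\kappa=0$ its datum belongs to some $F_n$. A $C^{1,\alpha}$ solution has $|\nabla_{t,x}u|\le C\tau^{\alpha/2}$, so the same is true for $\kappa<\alpha/2$. It thus suffices to show that each $F_n$ has empty interior.

Suppose that $F_n$ contains the closed ball of center $h$ and radius $r>0$, and let $u_1$ be a corresponding solution with datum $h$. Since $h=O(|x|^3)$, there is $T\le\min(T_1,1/n)$ such that
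$$|u_1|\le\e_1t\tau^\kappa+C|x|^3\le\e_1\tau^{1+\kappa}\qquad\text{on }\Omega_T.$$
By the choice of $\e_1$, the matrices $B_j$ of \eqref{difference} satisfy \eqref{B}. Put $a=r/\|h_\l\|_X$. Then $h+ah_\l\in F_n$, and we let $u_2$ be a corresponding solution. Proposition \ref{prop.below} applies to $(u_2-u_1)/a$, with $K$ independent of $\l$. It gives
$$\l^{-d-1}e^{\phi(T-t_0)}\le C\|h_\l\|_X.$$
As $\l\to\infty$, this contradicts \eqref{size} and \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th.smooth}}]
For large $n$, let $F_n$ be the set of $h\in X$ which generate a solution on $\Omega_{n^{-4}}$ with Lipschitz constant at most $n$. These sets are closed, and their union contains all data with a local $C^1$ solution. Suppose that $F_n$ contains a ball. By density, we may assume that its center $h$ vanishes near the origin.

Choose a small $x_1\ne0$ in the interior of $\{h=0\}$, with $|x_1|^2<n^{-4}$. By compactness of the sphere, Assumption \ref{hyp.all} also holds at $x_1$. Let $h_\l$ be the wave packet centered at $x_1$. Let $\chi\in G^\sigma_{c/2}$ be equal to $1$ near $x_1$ and to $0$ near the origin. Then $h+a\chi h_\l\in F_n$ with $a=e^{-C\l^\sigma}$, by \eqref{size} and Leibniz' rule.

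Near $x_1$ this datum equals $ah_\l$. We apply \eqref{difference} with $u_1=0$, and Proposition \ref{prop.below} with $\kappa=\e=1/4$, on a fixed small translate of $\Omega_T$ centered at $x_1$. We obtain $\phi(T-t_0)\le C\l^\sigma$, which contradicts \eqref{phi}.
\end{proof}

\section{Analytic systems and Hadamard instability}\label{sec.analytic}

We now prove Theorem \ref{th.analytic}, under Assumption \ref{hyp.one}. Notation is local to this section. The space variable is complex, $z=x+iy$, and $L_0=L-\d_uf(t,z,0)$ is the linearized operator.

\subsection{Growth rates in the complex domain}

\begin{lemma}\label{lem.rates}
There are $p\ge0$, numbers $1=c_1\ge\dots\ge c_N=-1$, a point $s_0\in[0,1)$ and a continuous function $g\ge0$ on $[0,1]$, zero on $[0,s_0)$ and positive on $(s_0,1]$, with the following property.

For small $T>0$, put $m=T^{1+p}$. There are radii $0<r'\le r$, with $r\to0$ and $T/r\to0$ as $T\to0$, and a real analytic phase $S(t,z)$, holomorphic in a fixed neighborhood of the origin, such that the eigenvalues of
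$$i\big(A(t,z,\vartheta S_z+\zeta)-\vartheta S_t\,\Id\big)$$
have real parts $T^p\big(\vartheta c_jg(t/T)+o(1)\big)$, $1\le j\le N$. This holds as $T\to0$, uniformly for
$$0\le t\le T,\quad|x|\le r,\quad|y|\le r',\quad-1\le\vartheta\le1,\quad|\Re\zeta|\le2m/r',\quad|\Im\zeta|\le2m/r.$$
\end{lemma}

\begin{proof}
Suppose first that $A(0,0,\xi_1)$ has a non-real eigenvalue for some $\xi_1\in\R^d$. Take $p=0$, $S=z\cdot\xi_1$ and $r=r'=T^{1/2}$. The statement follows from continuity of the spectrum, with $g$ constant. From now on we assume that $A(0,0,\xi)$ has real spectrum for all real $\xi$, and we take $(c_j)=(1,0,\dots,0,-1)$.

\emph{Case} (a). Take $p=1/2$, $S=z\cdot\xi_0$, $r=r'=T^{3/4}$ and $g(s)=\g_0s^{1/2}$. Then $\zeta=O(T^{3/4})$. If $|\vartheta|\le CT^{3/4}$, with $C$ a large constant, all eigenvalues are $O(T^{3/4})$. Otherwise $\xi_0+\zeta/\vartheta$ is close to $\xi_0$, and we use homogeneity. The simple eigenvalues and $\mu$ are real analytic, so they contribute $O(T^{3/4})$. By hyperbolicity, $\d_x\Delta$ and $\d_\xi\Delta$ vanish at $(0,0,\xi_0)$. Hence
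$$\vartheta^2\Delta(t,z,\xi_0+\zeta/\vartheta)=\vartheta^2\g_0^2t+O(T^{3/2}),$$
whose square roots are $\pm\vartheta\g_0t^{1/2}+O(T^{3/4})$.

\emph{Case} (b). Take $p=1$, $S=z\cdot\xi_0$, $r=T^{1/2}$, $r'=T/|\log T|$ and $g(s)=\g_0s$. Put $\varrho=T|\log T|^2$. If $|\vartheta|\ge\varrho$, then $\zeta/\vartheta\to0$. The simple eigenvalues and $\mu$ contribute $O(|y|+|\Im\zeta|)=o(T)$, and $\Delta=t^2(\g_0^2+o(1))$. If $|\vartheta|\le\varrho$, then $\xi=(\vartheta\xi_0+\zeta)/\varrho$ is bounded, and $A(t,z,\xi)=A(0,0,\Re\xi)+O(T^{1/2})$. By H\"older continuity of the spectrum, the real parts in question are $O(\varrho\,T^{1/(2N)})=o(T)$.

\emph{Case} (c). Take $p=1$ and $r=r'=T^{1/2}$, so that $\zeta=O(T^{3/2})$. Here $\mu=\frac12{\rm Tr}\,A$ and $A^\circ=A-\mu\,\Id$ are linear in $\xi$. Solve $S_t=\mu(t,z,S_z)$ with $S(T,z)=z\cdot\xi_0$. Then $S_z=\xi_0+(t-T)\xi_1+o(T)$, where $\xi_1=\nabla_x\mu(0,0,\xi_0)$. The matrix in the lemma is therefore $iT(\vartheta H(t/T)+o(1))$, with
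$$H(s)=s\,\d_tA^\circ(0,0,\xi_0)+(s-1)A^\circ(0,0,\xi_1).$$
This matrix is real and traceless, and we take $g=(\det H)_+^{1/2}$. The polynomial $\det H$ has degree at most two, is nonpositive at $0$, and equals $\g_0^2$ at $1$. So $\{g>0\}$ is an interval $(s_0,1]$.
\end{proof}

We fix a small $\e>0$, then $T$ small depending on $\e$, and finally let $\l\to\infty$. Constants $C$ may depend on $\e$ and $T$, whereas constants $C_0$ depend on neither. Put
$$\Gamma(t)=T^p\int_0^tg(t'/T)\,dt',\qquad\bar g=\int_0^1g,\qquad\psi(z)=\frac{|x|^2}{r^2}+\frac{|y|^2}{r'^2}.$$
Thus $\Gamma(T)=\bar gm$.

\subsection{Upper bounds for the propagator}

Given $t_1\in[0,T]$, $\delta_0\in\{1/2,1\}$ and $b\in C^1(\R)$ with $|b'|\le1$, put
\be\label{varphi}
\delta=\delta_0-\frac{|t-t_1|}{8T}-\psi(z),\qquad\varphi=|\Gamma(t)-\Gamma(t_1)|+b(\Im S)-\e m\log\delta.
\ee
Let $\mathcal O=\{0\le t\le T,\ \delta>0\}$ and $|w|_\l=\sup_{\mathcal O}e^{-\l\varphi}|w|$.

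\begin{lemma}\label{lem.upper}
For large $\l$ and all $w$ holomorphic near $\overline{\mathcal O}$,
$$|w|_\l+\l^{-1}|\delta\nabla_zw|_\l\le C\sup_{\mathcal O\cap\{t=t_1\}}e^{-\l\varphi}|w|+C\l^{-1}|\delta L_0w|_\l.$$
\end{lemma}

\begin{proof}
As $\delta\nabla\varphi$ is bounded, Cauchy's inequality on balls of radius $\delta/\l$ bounds the second term on the left by a multiple of the first. We estimate the first on the part $t\ge t_1$ of $\mathcal O$. The other part is treated by reversing time.

If the estimate fails, there are a sequence $\l\to\infty$ and maps $w$ for which the maximum of $e^{-\l\varphi}|w|$ on this part is $1$, while the two terms on the right tend to $0$. Let $(t_*,z_*)$ be a maximum point, let $\ell=\delta(t_*,z_*)/\l$, and put
$$W(s,v)=\frac{w(t_*+\ell s,z_*+\ell v)}{|w(t_*,z_*)|},\qquad\frac{t_1-t_*}{\ell}\le s\le0.$$
After extraction, $(t_*,z_*)$ converges, $(t_*-t_1)/\ell$ tends to some $s_*\in[0,\infty]$, and the value of $(\delta\,\d_t\varphi,\,2\delta\,\d_z\varphi)$ at $(t_*,z_*)$ tends to some $(a,i\xi)$. By \eqref{varphi}, at the limit point,
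$$a=T^p\big(\delta g+\e/8\big)-\vartheta\,\Im S_t,\qquad\xi=\vartheta S_z-2\e m\Big(\frac y{r'^2}+\frac{ix}{r^2}\Big),\qquad\vartheta=-\delta b'(\Im S).$$

By maximality, $|W|\le\exp(as+\Re(i\xi\cdot v)+o(1))$ locally uniformly. By Cauchy's inequalities and the equation, the maps $W$ are locally uniformly Lipschitz. A subsequence converges to a solution, entire in $v$, of the principal part of the system frozen at the limit point. By Liouville's theorem this solution is $e^{as+i\xi\cdot v}Z(s)$, where
\be\label{ode}
Z'=\big(iA(t,z,\xi)-a\big)Z,\qquad|Z|\le1,\qquad|Z(0)|=1.
\ee
If $s_*<\infty$, then $Z(-s_*)=0$, so $Z=0$. Suppose that $s_*=\infty$. Since $|\vartheta|\le\delta$, Lemma \ref{lem.rates} shows that the eigenvalues of $iA-a$ have real parts at most $T^p(o(1)-\e/8)<0$. As $Z$ is bounded on $(-\infty,0]$, again $Z=0$. In both cases we contradict $|Z(0)|=1$.
\end{proof}

\subsection{Growth of a free solution}

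We use the linear Cauchy--Kovalevskaya theorem \cite[Section 9.4]{Hor} in the following form. There are arbitrarily small complex neighborhoods of the origin on which $L_0w=F$, $w|_{t=0}=0$, has a unique holomorphic solution for every holomorphic $F$. Moreover, data which are holomorphic on a fixed ball, and given at a small time, generate solutions of $L_0w=0$ on a fixed neighborhood of the origin. For small $T$, all solutions below are thus holomorphic near $\overline{\mathcal O}$.

\begin{lemma}\label{lem.free}
For large $\l$ there is a real solution $u_1$ of $L_0u_1=0$ such that
\be\label{free.up}
|u_1|\le C\exp\l\big(\Gamma(t)+|\Im S|+C_0\e m\big)\qquad(0\le t\le T,\ \psi\le1/2).
\ee
There are real points $(t_\l,x_\l)$, with $t_\l\to(1-\e^{1/3})T$ and $|x_\l|\le C_0\e^{1/2}r$, at which
\be\label{free.low}
|u_1(t_\l,x_\l)|\ge\exp\l m\big(\bar g-C_0\e^{1/3}\big).
\ee
\end{lemma}

\begin{proof}
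Put $t_1=(s_0+\e)T$ and $t_2=(1-\e^{1/3})T$. Then $\Gamma(t_1)\le C_0\e m$. Let $V$ be the matrix solution of $L_0V=0$ with $V=e^{i\l S}\Id$ at $t=t_1$. Apply Lemma \ref{lem.upper} with $\delta_0=1$ and $b(\varsigma)=-\varsigma$. Where $\psi\le1/2$ we have $\delta\ge3/8>1/e$, hence
\be\label{V}
|e^{-i\l S}V|\le C\exp\l\big(|\Gamma(t)-\Gamma(t_1)|+\e m\big).
\ee

Now put $\varphi_-=(1-\e)(\Gamma(t)-\Gamma(t_1))-\Im S+m\psi$. Let $(t_\l,z_\l)$ maximize $e^{-\l\varphi_-}|V|$ on $[t_1,t_2]\times\{\psi\le1/2\}$. The value at $(t_1,0)$ is $1$, so \eqref{V} forces $\psi(z_\l)\le C_0\e$.

We claim that $t_\l\to t_2$. If not, pass to a subsequence on which $t_\l$ stays away from $t_2$, and rescale at $(t_\l,z_\l)$ as in the previous proof, with $\ell=1/\l$ and for both signs of $s$. We obtain a matrix solution $Z$ of \eqref{ode}, defined for all $s\ge-s_*$. By Lemma \ref{lem.rates} with $\vartheta=1$, the eigenvalues of $iA-a$ now have real parts
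$$T^p\big((c_j-1+\e)g+o(1)\big).$$
As $g$ is bounded below on $[s_0+\e,1]$, none of them is zero and one is positive, if $\e$ and then $T$ are small. If $s_*=\infty$, then $Z$ is bounded on $\R$, hence zero. If $s_*<\infty$, then $Z(-s_*)$ is a multiple of the identity, and boundedness as $s\to+\infty$ again forces $Z=0$. This proves the claim.

The maximum is at least $1$, so $|e^{-i\l S}V|\ge\exp\l m(\bar g-C_0\e^{1/3})$ at $(t_\l,z_\l)$. Restrict $e^{-i\l S}V$, at time $t_\l$, to the half-disc
$$\{\Re z_\l+v\,\Im z_\l:\ |v|\le2,\ \Im v\ge0\}.$$
On it $\psi\le C_0\e$, and \eqref{V} gives the upper bound $\exp\l m(\bar g+2\e)$. Apply the two-constants theorem at $v=i$. It provides a real point $x_\l$ of the diameter at which $|V|\ge\exp\l m(\bar g-C_0\e^{1/3})$, with a larger $C_0$. We take for $u_1$ the real or the imaginary part of a suitable column of $V$, extended holomorphically. Then \eqref{free.up} follows from \eqref{V}.
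\end{proof}

\subsection{Existence of solutions}

We now use \eqref{varphi} with $t_1=0$, $\delta_0=1/2$ and $b(\varsigma)=(\varsigma^2+\e^2m^2)^{1/2}+C_0\e m$. By \eqref{free.up}, $|u_1|_\l\le C$. The system reads
$$L_0u=\sum_j\big(A_j(t,z,u)-A_j(t,z,0)\big)\d_{z_j}u+f(t,z,u)-\d_uf(t,z,0)u.$$
We look for $u=\sum_{n\ge1}a^nu_n$, with $u_n|_{t=0}=0$ for $n\ge2$. Identifying powers of $a$ defines the $u_n$ recursively, and they are real for real $z$.

Each $L_0u_n$ is a sum of products of $j\ge2$ factors $u_{n_1},\dots,u_{n_j}$, with $n_1+\dots+n_j=n$ and at most one factor differentiated. Put $U_n=|u_n|_{n\l}$. By Cauchy's inequality, $\delta\nabla_z$ costs at most $Cn\l$. Lemma \ref{lem.upper}, applied with $n\l$ in place of $\l$, gains $(n\l)^{-1}$. Hence
$$U_n\le\sum_{j\ge2}C^j\sum_{n_1+\dots+n_j=n}U_{n_1}\cdots U_{n_j}\qquad(n\ge2).$$
So $\sum U_na^n$ is majorized by the solution $\mathcal U(a)$ of $\mathcal U=Ca+\sum_{j\ge2}(C\mathcal U)^j$ with $\mathcal U(0)=0$, which is analytic near $a=0$. Therefore
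\be\label{series}
|u_n|\le(Ce^{\l\varphi})^n\quad\text{on }\mathcal O,
\ee
with $C$ independent of $n$ and $\l$.

\subsection{Conclusion: instability in all Gevrey spaces}

Let $\mathcal N$ be a complex neighborhood of the real ball $|x|\le r/3$, independent of $\l$, such that $\psi\le1/4$ and $|\Im S|\le\e m$ on $[0,T]\times\mathcal N$. On this set $\delta\ge1/8$, so $\varphi\le\Gamma(t)+C_0\e m$. Choose
$$a=\exp\big(-\l m(\bar g+\e^{1/4})\big).$$
By \eqref{series}, the series converges on $[0,T]\times\mathcal N$ for large $\l$. Its sum $u$ is a smooth solution, and
$$|u|\le Ce^{-\l m(\e^{1/4}-C_0\e)},\qquad|u-au_1|\le Ce^{-2\l m(\e^{1/4}-C_0\e)}.$$
By \eqref{free.low}, $|au_1(t_\l,x_\l)|\ge\exp(-\l m(\e^{1/4}+C_0\e^{1/3}))$. For small $\e$ it follows that
$$|u(t_\l,x_\l)|\ge e^{-2\l m\e^{1/4}}.$$

Let $\mathcal K=\{t\ge0,\ 4|x|_1/r+t/T<1\}$. For small $\e$, the points $(t_\l,x_\l)$ stay in a compact subset of the interior of $\mathcal K$. By Cauchy's inequalities and the equation, $|\nabla_{t,x}u|\le1$ on $\mathcal K$. Integrating over the ball of center $(t_\l,x_\l)$ and radius $|u(t_\l,x_\l)|/2$, we obtain
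\be\label{final.u}
\|u\|_{L^2(\mathcal K)}\ge C^{-1}e^{-(d+3)\l m\e^{1/4}}.
\ee

At $t=0$ we have $|u|=|au_1|\le e^{-\l m\bar g}$ on $\mathcal N$. Let $\chi\in G^\sigma_{c/2}$ be supported in $|x|\le r/3$ and equal to $1$ on $|x|\le r/4$. Then $u$ solves \eqref{Cauchy} on $\mathcal K$ with the datum $h=\chi u(0,\cdot)$. Cauchy's inequalities and Leibniz' rule give
\be\label{final.h}
\|h\|_{\sigma,c}\le Ce^{-\l m\bar g}.
\ee
By \eqref{final.u} and \eqref{final.h}, for large $\l$ the datum is as small as we wish, and
$$\|u\|_{L^2(\mathcal K)}\ge\|h\|_{\sigma,c}^{\alpha(\e)},\qquad\alpha(\e)=2(d+3)\e^{1/4}/\bar g.$$
It remains to take $\e=\e_n\to0$, then $T_n\to0$ small enough, then $\l_n$ large enough. This proves Theorem \ref{th.analytic}. \qed

\end{document}
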